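\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Tree gadgets and the independence polynomial]{No finite set of tree gadgets determines the zero-free region of the independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buys \cite{Buys} used spherically symmetric trees to show, for $3\le\Delta\le 9$, that Cayley trees do not determine the maximal zero-free domain of the independence polynomial for graphs of maximum degree $\Delta$. He asked whether spherically symmetric trees determine it for any $\Delta$. We prove that they do so for no $\Delta\ge3$. At the uniqueness threshold these trees have a zero-free sector of every opening less than $\pi$, while the roots of general trees enter every symmetric sector of opening greater than $2\pi/3$. More generally, no family generated by finitely many tree gadgets determines the domain.
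\end{abstract}

\maketitle

\section{Introduction}

The \emph{independence polynomial} of a finite graph $G$, or the partition function of the hard-core model, is
\[
 Z_G(\lambda)=\sum_{J\text{ independent in }G}\lambda^{|J|}.
\]
We call its zeros the \emph{roots of $G$}. Fix $\Delta\ge3$, put $d=\Delta-1$, and write $\mathcal G_\Delta$ for the class of graphs with all degrees at most $\Delta$. Let $D_\Delta$ be the largest domain that contains $0$ and no root of a graph in $\mathcal G_\Delta$. On $D_\Delta$ one can approximate $Z_G$ in polynomial time \cite{Barvinok,PatelRegts}, whereas approximation is \#P-hard at parameters arbitrarily close to any root \cite{BBGPR}.

To describe $D_\Delta$, one would like to replace $\mathcal G_\Delta$ by a small extremal family of trees. On the real axis the Cayley trees are such a family, but in the plane they are not. The following two results make this precise.

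\begin{theorem}[Peters and Regts \cite{PR}]
Let $\lambda_\Delta=d^d/(d-1)^{d+1}$ and
\[
 U_\Delta=\left\{\frac{-\alpha d^d}{(d+\alpha)^{d+1}}:|\alpha|<1\right\}.
\]
Then $[0,\lambda_\Delta)\subset D_\Delta\subseteq U_\Delta$, and $U_\Delta$ contains no root of a rooted Cayley tree of down degree $d$.
\end{theorem}

\begin{theorem}[Buys \cite{Buys}; Bencs, Buys and Peters \cite{BBP}]
We have $D_\Delta\ne U_\Delta$ for $3\le\Delta\le9$ and for all sufficiently large $\Delta$.
\end{theorem}

The examples of Buys are \emph{spherically symmetric} trees, in which the number of children of a vertex depends only on its depth. They are governed by the semigroup $H_\Delta$ generated by the maps
\[
 f_k(z)=\frac{\lambda}{(1+z)^k},\qquad 1\le k\le d .
\]
Buys defined $V_\Delta$ as the set of parameters at which each element of $H_\Delta$, other than the iterates of $f_1$, has exactly one attracting fixed point. He noted that $D_\Delta\subseteq V_\Delta\subseteq U_\Delta$, and asked whether $D_\Delta=V_\Delta$ for any $\Delta$. Remark~5.5 of \cite{BBP} records, and leaves open, the corresponding question for roots: are the roots of spherically symmetric trees dense among the roots of all graphs in $\mathcal G_\Delta$?

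We answer both questions negatively for every $\Delta$, and show that adding finitely many generators to $H_\Delta$ does not help. A \emph{gadget} is a rooted tree with marked leaves, into which copies of another tree can be substituted. A set $\Gamma$ of gadgets generates a family of trees $\mathcal T_\Gamma\subset\mathcal G_\Delta$; see Section~\ref{sec:gadgets}. For $\theta,\rho>0$ put
\[
 S(\theta,\rho)=\{\lambda_\Delta-re^{i\vartheta}:0<r<\rho,\ |\vartheta|\le\theta\}.
\]

\begin{theorem}\label{thm:main}
Let $\Delta\ge3$.
\begin{enumerate}
\item For every $\theta<\pi/2$ there is $\rho>0$ such that $S(\theta,\rho)$ lies in $V_\Delta$ and contains no root of a spherically symmetric tree in $\mathcal G_\Delta$.
\item For every finite set of gadgets $\Gamma$ there are $\theta>\pi/3$ and $\rho>0$ such that $S(\theta,\rho)$ contains no root of a tree in $\mathcal T_\Gamma$.
\item Let $\pi/3<|\vartheta|<\pi/2$ and $\delta>0$. For all sufficiently small $r>0$, the disc with center $\lambda_\Delta-re^{i\vartheta}$ and radius $\delta r$ contains a root of a tree in $\mathcal G_\Delta$.
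\end{enumerate}
\end{theorem}

The discs in (3) can be placed in the interior of the sectors in (1) and (2). This gives the following.

\begin{corollary}\label{cor:main}
For every $\Delta\ge3$ the interior of $V_\Delta$ contains roots of trees in $\mathcal G_\Delta$. In particular $D_\Delta\ne V_\Delta$ and $D_\Delta\neq U_\Delta$. For every finite set of gadgets $\Gamma$, some tree in $\mathcal G_\Delta$ has a root outside the closure of the roots of $\mathcal T_\Gamma$.
\end{corollary}

The closest earlier work is \cite{BBP}. There it is shown that the rescaled zero-free regions converge as $\Delta\to\infty$, and that the boundary of the limit is not smooth at its positive real point. In that limit, the proportion of children that a vertex keeps is a continuous parameter. Part (3) rests on a substitute for this parameter at fixed degree. Parts (1) and (2), which separate the families, rest on the fact that finitely many gadgets cannot supply such a substitute. No computer calculations are used.

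\section{Setup and strategy}

\subsection{Occupation ratios}
A rooted tree is \emph{admissible} if each vertex has at most $d$ children. For a tree $T$ with root $v$, the \emph{occupation ratio} is the rational function $R_T=\lambda Z_{T\setminus N[v]}/Z_{T-v}$, where $N[v]$ is the closed neighborhood of $v$. Let $T_1,\dots,T_k$ be the subtrees rooted at the children of $v$. The standard recursion (see \cite{PR,Buys}) reads
\begin{equation}\label{eq:rec}
 R_T=F(R_{T_1},\dots,R_{T_k}),\qquad F(z_1,\dots,z_k)=\frac{\lambda}{\prod_i(1+z_i)},
\end{equation}
and $Z_T=(1+R_T)\prod_iZ_{T_i}$. We use two immediate consequences.
\begin{itemize}
\item If \eqref{eq:rec}, evaluated at $\lambda$ from the leaves upwards, never produces $-1$, then $Z_T(\lambda)\ne0$.
\item If $\lambda\ne0$ is a root of no admissible tree, then $R_T(\lambda)\notin\{0,-1,\infty\}$ for every admissible $T$.
\end{itemize}

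\subsection{Gadgets and their semigroups}\label{sec:gadgets}
A \emph{gadget} is an admissible tree with at least one edge, together with a nonempty set of marked leaves. Give each marked leaf the value $z$ and evaluate \eqref{eq:rec} at all other vertices. The value at the root is a rational function $g(z)$ depending on $\lambda$, and we also write $g$ for the gadget.

Replacing each marked leaf by a copy of an admissible tree $T$ gives an admissible tree with ratio $g(R_T)$. We let $\mathcal T_\Gamma$ consist of the trees obtained from a single vertex by finitely many such substitutions into gadgets from $\Gamma$. The star with $k$ marked leaves has the map $f_k$. Thus $\Gamma=\{f_1,\dots,f_d\}$ generates the admissible spherically symmetric trees. We abbreviate $f=f_d$.

\subsection{Tools from complex dynamics}
Besides the theorems of Montel and Vitali, we need three classical facts; see \cite{Milnor}.
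\begin{enumerate}
\item[(F1)] A holomorphic map from a bounded domain into a compact subset of that domain has an attracting fixed point, which attracts the whole domain.
\item[(F2)] An attracting fixed point of a rational map of degree at least $2$ attracts a critical point.
\item[(F3)] An orbit that converges to a repelling fixed point lands on it.
\end{enumerate}

Our strategy is as follows. At distance $r$ from $\lambda_\Delta$, and at scale $\sqrt r$ around the fixed point of $f$, the iterates of $f$ follow the vector field $\eps c-c^3$, up to sign. Such approximations by a flow are standard near parabolic points.

Deleting one leaf of a deep Cayley tree adds a real constant of our choice to this field. This lets us steer an orbit to a fixed point that changes from attracting to repelling as $\lambda$ varies. A normality argument in the spirit of \cite{PR,Buys} then produces roots. In contrast, a fixed gadget either follows the unperturbed field or contracts by a definite factor. We use this contraction to build invariant sets for a larger range of directions $\eps$.

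\section{Properties of the maps near the threshold}

\subsection{Contraction on the real line}
At $\lambda=\lambda_\Delta$ the map $f$ fixes $z_\Delta=1/(d-1)$ with multiplier $-1$. Let $z_\lambda$ be the continuation of this fixed point, and write its multiplier as $-(1+\eta)$. Then $\lambda=z_\lambda(1+z_\lambda)^d$ and $1+\eta=dz_\lambda/(1+z_\lambda)$, so
\begin{equation}\label{eq:eta}
 \eta=\gamma(\lambda-\lambda_\Delta)+O(|\lambda-\lambda_\Delta|^2)\qquad\text{with }\gamma>0.
\end{equation}
We use $\eta$ as the parameter. By \eqref{eq:eta} it suffices to prove Theorem~\ref{thm:main} for sectors and discs in the $\eta$-plane.

Let $\varphi(z)=C\arsinh\sqrt z$ for $\Re z>0$, where $C>0$ is chosen below. This is the potential function of Li, Lu and Yin \cite{LLY}. We write $\hat g_\eta$ for the map $g$ in the coordinate
\[
 x=\varphi(z)-\varphi(z_\lambda).
\]
Put $b=2\lambda_\Delta$ and $a=\lambda_\Delta/(2(1+b)^d)$, and let $I=\varphi([a,b])-\varphi(z_\Delta)$. At $\lambda_\Delta$ the map $F$ sends $[0,b]^k$ into $[2a,b/2]$ for $k\le d$. Hence $0\in\Int I$ and $\hat g_0(I)\subset\Int I$ for each gadget $g$. For small $\eta$ the map $\hat g_\eta$ is holomorphic on a fixed complex neighborhood of $I$. For inputs in that neighborhood, no vertex of the gadget takes the value $-1$.

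The next inequality is known \cite{LLY}. We prove it because we need the case of equality.

\begin{lemma}\label{lem:sum}
Let $\lambda=\lambda_\Delta$, $k\le d$ and $z_1,\dots,z_k>0$. In the coordinate $x$ the partial derivatives of $F$ are negative, and their absolute values sum to at most $1$. Equality holds only if $k=d$ and all $z_i=z_\Delta$. Moreover, $C$ can be chosen so that
\begin{equation}\label{eq:normal}
 \hat f_\eta(x)=-(x+\eta x-x^3)+O(|\eta||x|^2+|x|^4).
\end{equation}
\end{lemma}

\begin{proof}
Put $p(z)=z/(1+z)$. Since $\varphi'(z)=C/(2\sqrt{z(1+z)})$, the $i$th partial derivative is $-\sqrt{p(F)p(z_i)}$. Pad the list $(z_i)$ with zeros to length $d$, and define $y>0$ by $(1+y)^d=\prod_i(1+z_i)$, so that $F=f(y)$. The function $t\mapsto\sqrt{1-e^{-t}}$ is strictly concave. Hence $\sum_i\sqrt{p(z_i)}\le d\sqrt{p(y)}$, with equality only if all $d$ entries equal $y$.

Next, $d^2p(y)p(f(y))=A(y)/B(y)$, where
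\[
 A(y)=\frac{d^2y}{1+y},\qquad B(y)=1+\frac{(1+y)^d}{\lambda_\Delta}.
\]
At $z_\Delta$ both functions have value $d$ and derivative $(d-1)^2$. Since $A''<0<B''$, we get $A/B\le1$. Equality holds only at $z_\Delta$, and this maximum is nondegenerate. This proves the inequality and its case of equality.

It also shows that $\hat f_0'(x)=-1+3a_3x^2+O(x^3)$ with $a_3>0$. We choose $C$ so that $a_3=1$. Then \eqref{eq:normal} follows from $\hat f_\eta(0)=0$ and $\hat f_\eta'(0)=-(1+\eta)$.
\end{proof}

\begin{definition}
A gadget is \emph{neutral} if every unmarked vertex has exactly $d$ children and the depths of the marked leaves all have the same parity.
\end{definition}

\begin{lemma}\label{lem:gadget}
If $g$ is not neutral, then $\max_I|\hat g_0'|<1$. If $g$ is neutral, then $|\hat g_0'(s)|\le1-\kappa s^2$ on $I$ for some $\kappa>0$, and there is $\ell>0$ such that
\begin{equation}\label{eq:neutral}
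 \hat g_\eta(x)=\pm\bigl(x+\ell(\eta x-x^3)\bigr)+O(E),\qquad E=|\eta|^2|x|+|\eta||x|^2+|x|^4 .
\end{equation}
\end{lemma}

\begin{proof}
The derivative $\hat g_0'(s)$ is a sum, over the marked leaves, of products of partial derivatives along the path to the root. By Lemma~\ref{lem:sum} and induction, the absolute values of these products sum to at most $1$.

Suppose that $|\hat g_0'(s)|=1$. Working down from the root, we find that every unmarked vertex has $d$ children, all with value $z_\Delta$. In particular $s=0$. Also, all the products have the same sign, so $g$ is neutral. Thus $|\hat g_0'(s)|<1$ unless $g$ is neutral and $s=0$.

We prove \eqref{eq:neutral} by induction, regarding a single marked leaf as the case $\ell=0$. The children of the root have values $x_i=\sigma(x+\ell_i(\eta x-x^3))+O(E)$, with a common sign $\sigma$. Since $F$ is symmetric, its value in our coordinate is
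\[
 \hat f_\eta(\bar x)+O\bigl(\max_{i,j}|x_i-x_j|^2\bigr),
\]
where $\bar x$ is the mean of the $x_i$. The error term is $O(E)$. Now \eqref{eq:normal} gives \eqref{eq:neutral} with sign $-\sigma$ and $\ell=1+\frac1d\sum_i\ell_i$.

Finally, \eqref{eq:neutral} gives $|\hat g_0'(s)|=1-3\ell s^2+O(|s|^3)$. The constant $\kappa$ therefore exists by compactness of $I$.
\end{proof}

\subsection{Invariant sets}
From now on we write $\eta=r\eps$ and $x=\sqrt r\,c$, with $r>0$ small, and we put
\[
 v_\eps(c)=\eps c-c^3 .
\]
By \eqref{eq:neutral}, for bounded $c$ and $\eps$ a neutral gadget acts as
\begin{equation}\label{eq:scaled}
 c\longmapsto\pm\bigl(c+r\ell\,v_\eps(c)+O(r^{3/2})\bigr).
\end{equation}

\begin{definition}
A \emph{trap} for $\eps$ is a compact set $P=\{\psi_1\le0,\dots,\psi_m\le0\}$ with $P=-P$, where the $\psi_j$ are smooth real functions with the following property. At each point of $P$ where $\psi_j=0$, the derivative of $\psi_j$ along $v_\eps$ is negative.
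\end{definition}

A trap for $\eps$ is also a trap for all nearby values of $\eps$. For small $r$ the map \eqref{eq:scaled} sends it into its interior. Define
\begin{align*}
 Q(L,h)&=\{c:|\Re c|\le L,\ |\Im c|\le h\},\\
 X&=\{x:\Re x\in I,\ |\Im x|\le h\sqrt r\}.
\end{align*}

\begin{lemma}\label{lem:invariant}
Let $\Gamma$ be finite and $h>0$. There is $L>0$ with the following property. Suppose that $|\eps_0|=1$ and that $P\supseteq Q(L,h)$ is a trap for $\eps_0$. Then, for all $\eps$ on the unit circle near $\eps_0$ and all small $r$:
\begin{enumerate}
\item each non-neutral $g\in\Gamma$ maps $X$ into $\Int X$;
\item each neutral $g\in\Gamma$ maps $X\cup\sqrt rP$ into $\Int X\cup\Int(\sqrt rP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=s+it\in X$. We have
\begin{equation}\label{eq:linear}
 \hat g_\eta(x)=\hat g_0(s)+it\,\hat g_0'(s)+O(r).
\end{equation}
So the real part of the image lies in $\Int I$, and (1) follows from Lemma~\ref{lem:gadget}.

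Let $g$ be neutral. Then $\hat g_\eta(0)=0$ for all $\eta$, so $\hat g_\eta(x)-\hat g_0(x)=O(r|x|)$. Since $\hat g_0$ is real on $I$, we also have $\Im\hat g_0(x)=t\hat g_0'(s)+O(|t|^3)$. Writing $s=\sigma\sqrt r$, we obtain
\[
 |\Im\hat g_\eta(x)|\le h\sqrt r+r^{3/2}\bigl(-\kappa h\sigma^2+K(|\sigma|+h+h^3)\bigr),
\]
where $K$ depends only on $\Gamma$ and $\Delta$. Choose $L$ so that the bracket is negative for $|\sigma|\ge L$. The points of $X$ with $|\sigma|\le L$ lie in $\sqrt rP$, which $g$ maps into its interior by \eqref{eq:scaled}.
\end{proof}

The following lemma provides the traps that we need. It is proved in the appendix.

\begin{lemma}\label{lem:traps}
Let $\eps=-e^{i\vartheta}$.
\begin{enumerate}
\item If $|\vartheta|<\pi/2$, then there is $h>0$ such that for every $L$ some trap contains $Q(L,h)$. This trap can be taken to be the closure of a domain containing $0$.
\item If $|\vartheta|\le\pi/3$ and $0<\beta<1$, then there is $h>0$ such that for every $L$ some trap $P$ contains $Q(L,h)$ and satisfies $\beta\max_P|\Im c|<h$.
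\end{enumerate}
\end{lemma}

\subsection{Excursions}
Among $f_1,\dots,f_d$ only $f_d$ is neutral. An \emph{excursion} is a word $w=f_{k_n}\circ\dots\circ f_{k_1}$ with $n\ge1$ and $k_1<d$. For arithmetic reasons, an excursion never returns to the neutral fixed point.

\begin{lemma}\label{lem:excursion}
Every excursion satisfies $\hat w_0(0)\ne0$. The maximum of $|\hat w_0'(0)|$ over the excursions of length $n$ tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_\Delta$, and let $\nu$ be the valuation at a prime dividing $d$. Then
\[
 \nu(z_\Delta)=0,\qquad \nu(1+z_\Delta)=\nu(d),\qquad \nu(\lambda_\Delta)=d\,\nu(d).
\]
Hence $\nu(f_k(z_\Delta))=(d-k)\nu(d)>0$ for $k<d$. If $\nu(z)>0$, then $\nu(1+z)=0$, so $\nu(f_j(z))=\nu(\lambda_\Delta)>0$ for every $j$. Therefore $\nu(w(z_\Delta))>0$, and $w(z_\Delta)\ne z_\Delta$.

By Lemma~\ref{lem:gadget}, extending a word cannot increase $|\hat w_0'(0)|$. If the second assertion fails, K\H{o}nig's lemma gives an infinite excursion along which this quantity stays bounded below. Only finitely many of its letters can differ from $f$. Its tail therefore produces an orbit $(s_j)$ of $\hat f_0$ with $\prod_j(1-\kappa s_j^2)>0$, and $s_j\neq0$ by the first assertion.

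It follows that $\sum s_j^2<\infty$, so $s_j\to0$. But $|s_{j+1}/s_j|=1+O(s_j^2)$ by \eqref{eq:normal}, so $|s_j|$ has a nonzero limit. This is a contradiction.
\end{proof}

\subsection{Deleting a single leaf}
We now allow the gadget to depend on $r$.

\begin{lemma}\label{lem:kick}
Let $u\in\mathbb R\setminus\{0\}$. For each small $r$ there are a gadget $g_{u,r}$ and a number $\tau>0$, with $\tau\to0$ as $r\to0$, such that $g_{u,r}$ acts as
\begin{equation}\label{eq:kick}
 c\longmapsto c+\tau\bigl(v_\eps(c)+u+o(1)\bigr),
\end{equation}
uniformly for $c$ and $\eps$ in compact sets.
\end{lemma}

\begin{proof}
Let $G_m$ be the complete $d$-ary tree of depth $m$, with one leaf deleted and the other leaves marked. Suppose that $m=O(\log(1/r))$ and $z_0=z_\Delta+O(\sqrt r)$. By \eqref{eq:scaled}, the points $z_j=f^j(z_0)$ satisfy $z_j=z_\Delta+O(\sqrt r)$ uniformly for $j\le m$.

Let $z_j+e_j$ be the value at height $j$ on the path above the deleted leaf. A deleted leaf has the effect of the value $0$, so $e_0=-z_0$. By \eqref{eq:rec} we have $e_{j+1}=-z_{j+1}e_j/(1+z_j+e_j)$, that is,
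\[
 \frac1{e_{j+1}}=-\frac{1+z_j}{z_{j+1}}\cdot\frac1{e_j}-\frac1{z_{j+1}} .
\]
Here $(1+z_j)/z_{j+1}=d+O(\sqrt r)$ and $1/z_{j+1}=d-1+O(\sqrt r)$. If $m\to\infty$ as $r\to0$, then solving this linear recurrence and using $m\sqrt r\to0$ gives
\[
 \frac{(-d)^{-m}}{e_m}=-(d-1)\sum_{j\ge0}(-d)^{-j}+o(1)=-\frac{d(d-1)}{d+1}+o(1).
\]
In the coordinate $x$, therefore, $G_m$ differs from $f^m$ by $(A_0+o(1))(-d)^{-m}$, where $A_0\neq 0$ is a real constant.

Choose $m$ with $r/d^2<d^{-m}\le r$, of the parity for which $A_0(-d)^{-m}/u>0$. Let $n$ be an even integer nearest to $A_0(-d)^{-m}/(ur^{3/2})$. Then $n$ has order $r^{-1/2}$, so $n>m$. Put
\[
 g_{u,r}=G_m\circ f^{n-m},\qquad \tau=nr.
\]
By \eqref{eq:scaled} and the oddness of $v_\eps$, the map $f^n$ acts as $c\mapsto c+\tau(v_\eps(c)+o(1))$. The deleted leaf adds $(A_0+o(1))(-d)^{-m}/\sqrt r=\tau(u+o(1))$.
\end{proof}

\section{Proof of the main theorem}

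The zero-free statements follow from one observation. Suppose that a set containing $X$ lies within $O(\sqrt r)$ of $I$ and is invariant under the gadgets in $\Gamma$. The ratio $\lambda$ of a single vertex corresponds to a point of $\Int X$. So \eqref{eq:rec} never produces $-1$ in a tree of $\mathcal T_\Gamma$, and no such tree has $\lambda$ as a root.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Choose $\beta\in(0,1)$ such that $|\hat g_0'|\le\beta$ on $I$ for all non-neutral $g\in\Gamma$. Let $\eps_0=-e^{i\vartheta}$ with $|\vartheta|\le\pi/3$. Take $h$ from Lemma~\ref{lem:traps}(2), then $L$ from Lemma~\ref{lem:invariant}, and then the trap $P$.

By \eqref{eq:linear}, applied on $\sqrt rP$, each non-neutral gadget maps $\sqrt rP$ into $X$. Together with Lemma~\ref{lem:invariant}, this shows that $X\cup\sqrt rP$ is invariant under $\Gamma$. This holds for all $\eps$ in an open arc around $\eps_0$ and all small $r$. Finitely many such arcs cover the closed arc $|\vartheta|\le\pi/3$, so they cover $|\vartheta|\le\theta$ for some $\theta>\pi/3$.
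\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\Gamma=\{f_1,\dots,f_d\}$. By compactness it suffices to treat $\eps$ near a given $\eps_0=-e^{i\vartheta}$ with $|\vartheta|<\pi/2$. Take $h$ from Lemma~\ref{lem:traps}(1), then $L$ from Lemma~\ref{lem:invariant}, and then the trap $P$. Put $M=\max_P|c|$. By Lemma~\ref{lem:excursion} there is $n$ such that $M|\hat w_0'(0)|<h/2$ for all excursions of length $n$.

For an excursion $w$ of length $j\le n$, let $B_w$ be the closed disc with center $\hat w_0(0)\in\Int I$ and radius
\[
 \Bigl(M|\hat w_0'(0)|+\frac{jh}{2n}\Bigr)\sqrt r .
\]
For small $r$, a first-order expansion as in \eqref{eq:linear} and the bound $|\hat g_0'|\le1$ give:
\begin{itemize}
\item for $k<d$, the map $f_k$ sends $\sqrt rP$ into $\Int B_{f_k}$;
\item for $j<n$, each $g\in\Gamma$ sends $B_w$ into $\Int B_{g\circ w}$;
\item for $j=n$, we have $B_w\subset\Int X$.
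\end{itemize}
Let $\Omega$ be the union of the interiors of $X$, of $\sqrt rP$, and of the finitely many discs $B_w$. Each of these interiors is connected and meets $\Int X$, so $\Omega$ is a domain. By the three properties above and Lemma~\ref{lem:invariant}, every $g\in\Gamma$ maps $\overline\Omega$ into $\Omega$.

Hence $\lambda$ is not a root of an admissible spherically symmetric tree. Giving the root $\Delta$ children changes nothing, because $\lambda/(1+z)^\Delta$ is close to the positive real axis when $z$ is close to $[a,b]$.

Now let $g\in H_\Delta$ have degree at least $2$. By (F1) it has an attracting fixed point that attracts all of $\Omega$. A critical point of $g$ is sent to $-1$ or $\infty$ by some, possibly empty, initial part of the word $g$. Every $f_k$ acts by $-1\mapsto\infty\mapsto0\mapsto\lambda$, and $\lambda$ corresponds to a point of $\Omega$. So all critical orbits of $g$ enter $\Omega$. By (F2), $g$ has no other attracting fixed point. Therefore $\lambda\in V_\Delta$.
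\end{proof}

For part (3) we follow a zero of the perturbed field $v_\eps+u$. Let $\eps_0=-e^{i\vartheta}$ with $\pi/3<\vartheta<\pi/2$. Let $B$ be any open disc centered at $\eps_0$ whose closure lies in the sector
\[
 \{-te^{i\vartheta'}:t>0,\ \pi/3<\vartheta'<\pi/2\}.
\]
A multiple zero of $v_\eps+u$ forces $4\eps^3=27u^2$, which is impossible for $\eps\in\overline B$ and real $u$. So there is a unique continuous choice of zero $c(\eps,u)$ on $\overline B\times\mathbb R$ with $c(\eps,0)=0$, and it is holomorphic in $\eps$. The derivative of the field at this zero is
\[
 \mu(\eps,u)=\eps-3c(\eps,u)^2 .
\]

\begin{lemma}\label{lem:cubic}
There are $u_*>0$ and $\eps_1\in B$ such that $\Re\mu(\eps_0,u)<0$ for $0\le u\le u_*$, while $\Re\mu(\eps_1,u_*)>0$.
\end{lemma}

\begin{proof}
Write $c(\eps_0,u)=s+it$ and $\mu=\mu(\eps_0,u)$. The imaginary part of the equation $c^3-\eps_0c=u$ is
\[
 3ts^2+s\sin\vartheta+t(\cos\vartheta-t^2)=0.
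\]
Since $\Im\mu=-\sin\vartheta-6st$, this gives
\[
 (\Im\mu)^2=\sin^2\vartheta-12t^2(\cos\vartheta-t^2)\ge\sin^2\vartheta-3\cos^2\vartheta>0 .
\]
Thus $\Im\mu$ is negative for all $u$, as it is for $u=0$.

As $u\to\infty$ we have $c=\omega u^{1/3}+\eps_0/(3\omega u^{1/3})+O(1/u)$ for some cube root of unity $\omega$. Therefore
\[
 \mu=-3\omega^2u^{2/3}-\eps_0+o(1).
\]
If $\omega=1$, then $\Im\mu\to\sin\vartheta>0$, which we have excluded. So $\omega\ne1$ and $\Re\mu\to+\infty$. Since $\Re\mu(\eps_0,0)<0$, there is a least $u_1>0$ with $\Re\mu(\eps_0,u_1)=0$.

The function $\mu(\cdot,u_1)$ is not constant. Otherwise the identity $c(\mu+2c^2)=-u_1$ would make $c$ constant, and then also $\eps=\mu+3c^2$. By the open mapping theorem there is $\eps_1\in B$ with $\Re\mu(\eps_1,u_1)>0$. Take $u_*$ slightly smaller than $u_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By complex conjugation we may assume that $\vartheta>0$. It suffices to show that, for all small $r$, some parameter $\eta=r\eps$ with $\eps\in B$ is a root of an admissible tree.

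We first steer an orbit at $\eps=\eps_0$. By Lemma~\ref{lem:cubic} there are $\rho,\kappa>0$ such that $\Re v_{\eps_0}'<-\kappa$ within distance $2\rho$ of the arc $c(\eps_0,[0,u_*])$. Choose $0=u^{(0)}<\dots<u^{(m)}=u_*$ so that the points $c_i=c(\eps_0,u^{(i)})$ satisfy $|c_i-c_{i-1}|<\rho/2$. These points are distinct.

For $i\ge1$, let $g_i=g_{u^{(i)},r}$ and let $B_i$ be the open disc with center $c_i$ and radius $\rho$. By \eqref{eq:kick} and Cauchy's estimates, for small $r$ we have, in the coordinate $c$,
\[
 |g_i(c_i)-c_i|=o(\tau),\qquad |g_i'|\le1-\kappa\tau/2,\qquad |g_i'-1|<1\quad\text{on }B_i,
\]
where $\tau$ is the number belonging to $g_i$. So $g_i$ is an injective contraction of $B_i$ into itself, with a fixed point $q_i=c_i+o(1)$. Put $q_0=0$. Then $q_{i-1}\in B_i$ and $q_{i-1}\neq q_i$.

Since $|1+r\eps_0|<1$, the fixed point $z_\lambda$ of $f$ is attracting. Both critical points of $f$ land on $0$. So by (F2) the ratios $f^n(0)$ of the Cayley trees converge to $z_\lambda$, which is the point $q_0$. Start with a deep Cayley tree, and substitute it sufficiently often into $g_1$, then into $g_2$, and so on up to $g_{m-1}$. This gives an admissible tree $T$ whose ratio at $\eps_0$ is as close to $q_{m-1}$ as we wish. In particular, we may assume that this ratio lies in $B_m\setminus\{q_m\}$.

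We now vary $\eps$. By \eqref{eq:kick} and Rouch\'e's theorem, for small $r$ the map $g_m$ has a fixed point $q(\eps)=c(\eps,u_*)+o(1)$ that depends holomorphically on $\eps\in B$, with $q(\eps_0)=q_m$. Its multiplier is
\[
 1+\tau\bigl(\mu(\eps,u_*)+o(1)\bigr).
\]
It is therefore attracting near $\eps_0$ and repelling near $\eps_1$. Fix such an $r$, and return to the coordinate $z$. The functions $R_n=g_m^n(R_T)$ are ratios of admissible trees, and they converge to $q$ on a neighborhood of $\eps_0$.

Suppose that no $\eps\in B$ gives a root of an admissible tree. Then the $R_n$ omit $0$, $-1$ and $\infty$ on $B$. By the theorems of Montel and Vitali, they converge to $q$ on all of $B$. By (F3), each $\eps$ near $\eps_1$ satisfies $R_n(\eps)=q(\eps)$ for some $n$. A single $n$ must serve for uncountably many $\eps$, so $R_n\equiv q$ on $B$. However, $R_n(\eps_0)\ne q(\eps_0)$, because $g_m$ maps $B_m$ injectively into itself and fixes $q_m$. This contradiction completes the proof.
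\end{proof}

\section{Concluding remarks}

Buys suggested that the boundary of $V_\Delta$ might be relevant to the complexity of approximating $Z_G$. By the Main Theorem of \cite{BBGPR}, every root of a graph in $\mathcal G_\Delta$ is a limit of parameters $\lambda\in\mathbb Q[i]$ at which approximating $|Z_G(\lambda)|$ within a factor $1.001$ is \#P-hard on $\mathcal G_\Delta$. Corollary~\ref{cor:main} thus shows that, for every $\Delta\ge3$, there are \#P-hard parameters in the interior of $V_\Delta$, arbitrarily close to $\lambda_\Delta$.

The theorem rules out one kind of description of $D_\Delta$, and it does not supply another. In particular it does not settle the conjecture of \cite{BBGPR} that the complement of the closure of the roots is connected. Nor does it decide whether $V_\Delta\ne U_\Delta$ for all $\Delta$, since the trees in part (3) are not spherically symmetric.

Our gadgets have a single input, so they generate semigroups in one complex variable. It remains open whether a finitely generated semigroup acting on several ratios at once can determine $D_\Delta$.

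\appendix
\section{Proof of Lemma~\ref{lem:traps}}

Throughout, $c=s+it$ and $\eps=-e^{i\vartheta}$.

(1) We have
\[
 \Re(c^2/\eps)=-(s^2-t^2)\cos\vartheta-2st\sin\vartheta\le \frac{t^2}{\cos\vartheta}.
\]
Choose $h>0$ with $h^2<\frac12\cos\vartheta$. On the strip $|t|\le h$ we then have $\Re(c^2/\eps)<\frac12$, which is equivalent to $|c^2|<|\eps-c^2|$. Given $L$, we can therefore choose $\rho\in(0,1)$ so that $Q(L,h)$ is contained in
\[
 P=\{c:|c|^4-\rho^2|\eps-c^2|^2\le0\}.
\]
This set is the preimage under $c\mapsto c^2$ of a closed disc with $0$ in its interior. It is thus compact and symmetric, and it is the closure of a star-shaped domain.

The function $W(c)=c^2/(\eps-c^2)$ satisfies $W'v_\eps=2\eps W$. Since $\Re\eps<0$, the modulus $|W|$ has negative derivative along $v_\eps$ where $|W|=\rho$. Hence $P$ is a trap.

(2) Put $H=\sqrt{(\cos\vartheta)/2}$ and choose $h\in(\beta H,H)$. Given $L$, take $L'\ge L$ so large that $\Re v_\eps(L'+it)<0$ for $|t|\le1$. On the line $t=H$ we have
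\[
 \Im v_\eps(s+iH)=-3Hs^2-s\sin\vartheta-H^3 .
\]
This quadratic has discriminant $\sin^2\vartheta-3\cos^2\vartheta$. For $|\vartheta|<\pi/3$ it is therefore negative for all $s$. Since $v_\eps$ is odd, $P=Q(L',H)$ is then a trap with the required properties.

Let $\vartheta=\pi/3$, so that $H=\frac12$. The quadratic is nonpositive and vanishes only at $s_0=-\sqrt3/6$. At the point $c_0=s_0+iH=e^{2\pi i/3}/\sqrt3$ we have $\eps=3c_0^2$, and hence $v_\eps(c_0)=2c_0^3>0$.

We tilt the top side of the rectangle to the line $t=H+\xi(s-s_0)$, and replace the bottom side by the negative of this line. On the new top side, the derivative of $t-H-\xi(s-s_0)$ along $v_\eps$ is
\[
 G(s,\xi)=(\Im v_\eps-\xi\Re v_\eps)\bigl(s+i(H+\xi(s-s_0))\bigr).
\]
We know that $G(s,0)\le0$, with equality only at $s_0$. Moreover $\partial_\xi G(s_0,0)=-v_\eps(c_0)<0$. So $G(s,\xi)<0$ on $[-L',L']$ for all small $\xi>0$.

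The resulting parallelogram $P$ is a trap. For small $\xi$ it contains $Q(L,h)$ and satisfies $\beta\max_P|t|<h$. The case $\vartheta=-\pi/3$ follows by conjugation. \qed

\end{document}
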